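\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short construction of Lagrangian quantum homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
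\tableofcontents

\section{Introduction.}

The quantum homology of a monotone Lagrangian submanifold $L$ is computed by the pearl complex, whose differential counts gradient lines interrupted by pseudo-holomorphic disks. Biran and Cornea \cite{BC1} proved that this homology is an invariant of $L$, that it is an algebra over the quantum homology of the ambient manifold, and that it becomes Floer homology when the Novikov variable is inverted. Their proof is long, and the published account \cite{BC2} refers back to it for the technical part. It involves more than a dozen kinds of moduli spaces, transversality arguments that split into cases according to $\dim L$ and the minimal Maslov number, and a gluing construction in weighted Sobolev spaces.

We give a short proof of the same theorem for the same complex: the differential counts unperturbed disks for one generic almost complex structure. The savings come from three places.

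First, every operation is defined by one perturbed disk with unperturbed strings of pearls attached at its marked points. The perturbation makes this disk transverse to the strings, so disks in different strings never have to be compared. One counting argument shows that the operation depends only on the topological type of the marked disk, and that operations compose by gluing. Invariance, all the algebraic identities and the comparison with Floer homology follow from this.

Second, transversality for strings reduces to one assertion: a string of least Maslov index among those with the same ends is regular. A measure-theoretic remark proves this for all $\dim L\geq 2$ at once. For $\dim L=1$ it is automatic.

Third, the equation on a glued surface can be rewritten as an equation on the nodal surface, in the ordinary Sobolev space $W^{1,4}$. Its linearization is then close in operator norm to the nodal one. A single estimate gives both existence and uniqueness of the glued curve, with no weights and no approximate right inverses.

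No result of \cite{BC1} is used. The theorem, earlier work and the background we assume are in \S\ref{sec:alg}. Transversality is treated in \S\ref{sec:tr} and gluing in \S\ref{sec:gl}. The theorem is proved in \S\ref{sec:proof}, and \S\ref{sec:ex} contains a non-commutative example.

\section{Algebraic structures.}\label{sec:alg}

\subsection{The main statement.}
Let $(M^{2n},\omega)$ be a connected tame symplectic manifold and $L\subset M$ a closed connected Lagrangian. We assume that $\omega=\tau\mu$ on $\pi_2(M,L)$ with $\tau>0$, and that the minimal Maslov number $N$ is at least $2$. The Maslov index of a sphere is $2c_1$. Thus every non-constant pseudo-holomorphic disk or sphere has $\mu\geq N$. All almost complex structures are $\omega$-compatible, and all homology groups and counts are mod $2$.

Put $\La^+=\Z_2[t]$ and $\La=\Z_2[t,t^{-1}]$ with $\deg t=-N$. The \emph{degree filtration} is the filtration by powers of $t$. Let $Q^+H(M)$ be $H_*(M)\otimes\La^+$ with the quantum product.

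\begin{thm}[{\cite[Theorem 2.1.1]{BC1}}]\label{thm:main}
Let $(f,\rho)$ be a Morse--Smale pair on $L$. For $J$ in a residual set, the count of pearly trajectories \eqref{eq:d} defines a chain complex
\[
\cC^+(L;f,\rho,J)=(\Z_2\langle\Crit f\rangle\otimes\La^+,d),
\]
and the following hold.
\begin{itemize}
\item[i.] Up to canonical isomorphism, its homology $Q^+H(L)$ does not depend on $(f,\rho,J)$. It has a canonical $\La^+$-linear augmentation $\epsilon_L:Q^+H(L)\to\La^+$ of degree $0$.
\item[ii.] $Q^+H(L)$ has an associative $\La^+$-bilinear product of degree $-n$, not always commutative, with a unit of degree $n$. It is a $Q^+H(M)$-module through a $\La^+$-bilinear action of degree $-2n$, in which $[M]$ acts as the identity. It is a two-sided algebra:
\[
a*(\alpha*\beta)=(a*\alpha)*\beta=\alpha*(a*\beta).
\]
\item[iii.] There is a $Q^+H(M)$-linear map $i_L:Q^+H_*(L)\to Q^+H_*(M)$ extending the classical inclusion. It satisfies, and is determined by,
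\[
\langle a^*,i_L(\alpha)\rangle=\epsilon_L(a*\alpha),\qquad a\in H_*(M),
\]
where $a^*$ is the Poincar\'e dual of $a$.
\item[iv.] The degree filtration is preserved by $d$, and its spectral sequence is compatible with all these structures.
\item[v.] The same holds over $\La$ for $QH(L)=H(\cC^+\otimes_{\La^+}\La)$. The map $Q^+H(L)\to QH(L)$ is canonical. There is an isomorphism $QH_*(L)\to HF_*(L)$, canonical up to a shift of the grading.
\end{itemize}
\end{thm}

The class $[M]$ in ii and the word ``determined'' in iii presuppose that $M$ is closed. Everything else is proved for tame $M$, with the usual conventions in the non-compact case. Almost complex structures are uniformly tamed with respect to a fixed metric of bounded geometry, Hamiltonians are bounded together with their derivatives, and Morse functions on $M$ are proper and bounded below. Configurations with given inputs and bounded energy then stay in a compact set. Chain-level statements with inputs in $M$ are read on each sublevel set, which suffices in homology.

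The pearl complex was proposed by Oh \cite{Oh2}, following an idea of Fukaya. Besides \cite{BC1,BC2}, the closest treatment is Zapolsky's \cite{Za}. He obtains invariance and the algebraic identities by transport from Floer homology, hence with $t$ inverted. He also treats a Maslov index $2$ degeneration in the proof of $d^2=0$ which \cite{BC1} does not discuss. Our argument covers that case. It also covers the module and algebra identities over $\La^+$ for $n=2$ and small $N$, whose proofs are omitted in \cite{BC1}.

Several of our ingredients have precedents. Deriving identities from the topology of marked surfaces is the method of \cite{PSS,Se}. Hamiltonian perturbation of the disks with interior marked points appears in \cite[\S5.3]{BC1}, and domain-dependent perturbations of whole pearly trees are developed in \cite{Sh,Cha}. Shortening a string to lower its Maslov index is the basic device of \cite[\S3]{BC1}. For $n\geq 3$, Lemma~\ref{lem:cover} is close to results of \cite{La,BC1}. Zehmisch \cite{Ze} determined the generic structure of disks for $n=2$ by jet transversality, which we do not need.

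For gluing, \cite{BC1} follows \cite{FOOO}. Unweighted norms on the neck were used by Sikorav \cite{Si}. Imposing a linear equation on the discarded part of a nodal surface is the ``filling'' of Hofer--Wysocki--Zehnder \cite{HWZ}. Hardy space splittings are used for gluing in \cite{RRS,Sim}. Deducing uniqueness in a $C^0$-neighborhood from a quadratic estimate is an argument of McDuff--Salamon \cite[\S3.5]{MS}, also used in \cite{BC1}.

\subsection{Background.}
We assume the basic theory of pseudo-holomorphic curves and of the quantum product of $M$ as in \cite{MS}. We use Gromov--Floer compactness \cite{Fl,Fr,MS}, including the fact that the images of the necks shrink to the nodes. Like \cite{BC1}, we use Lazzarini's decomposition of disks, stated below as Theorem~\ref{thm:laz}. Finally, we use the two gluing facts on which Morse and Floer homology themselves rest.

\begin{itemize}
\item[(M)] Let $z$ be a critical point of a Morse function. Let $A$ and $A'$ be small disks meeting $W^s(z)$ and $W^u(z)$, respectively, transversally in one point. Near the resulting broken trajectory, the flow segments from $A$ to $A'$ form one arc, parametrized by their duration. This is a consequence of the inclination lemma; see \cite[\S3.3]{We}.
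\item[(F)] A regular rigid pair of solutions which meet at a non-degenerate Hamiltonian chord is the limit of exactly one family of glued solutions, parametrized by the length of the neck \cite{Fl,PSS,Se}. The Floer complex of $L$ is well defined \cite{Oh1}.
\end{itemize}
Fact (F) is needed only for the last assertion of point v.

\section{Transversality}\label{sec:tr}

\subsection{Strings of pearls}
Let $X$ be $L$ or $M$. A \emph{datum} on $X$ is a triple $\cD=(f,\rho,J)$, where $(f,\rho)$ is a Morse--Smale pair on $X$. Write $\phi_\ell$ for its negative gradient flow and $|x|$ for the Morse index. A \emph{pearl} is a non-constant $J$-holomorphic disk $(D,\partial D)\to(M,L)$ if $X=L$, and a non-constant $J$-holomorphic sphere if $X=M$. Pearls are taken modulo reparametrizations fixing $\pm1$. Spherical pearls are never counted; they only serve to describe limits.

\begin{dfn}
A \emph{string} from $p\in X$ to $q\in X$ is a sequence
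\[
(\ell_0,u_1,\ell_1,\dots,u_k,\ell_k),\qquad k\geq0,
\]
of lengths $\ell_i\in[0,\infty)$ and pearls $u_i$ with $\phi_{\ell_i}(u_i(1))=u_{i+1}(-1)$. Here $u_0(1)$ means $p$ and $u_{k+1}(-1)$ means $q$.

We also allow \emph{critical ends}. A string starts at $x\in\Crit f$ if $\ell_0$ is omitted and $u_1(-1)\in W^u(x)$. It ends at $y\in\Crit f$ if $\ell_k$ is omitted and $u_k(1)\in W^s(y)$. A string with two critical ends and no pearls is an unparametrized flow line, called \emph{constant} if $x=y$.

The Maslov index of a string is $\mu=\sum\mu(u_i)$. A string is \emph{minimal} if no string with the same ends has smaller Maslov index.
\end{dfn}

The \emph{type} of a string records its critical ends, the Maslov indices of its pearls, and which lengths vanish. The strings of one type, with the non-critical ends free to move, are the solutions of a Fredholm problem. A string is \emph{regular} if the linearization of this problem is onto. Suppose that $j$ lengths vanish and $s$ pearls are spheres. Then the non-constant regular strings form a manifold of dimension $\mu-j-s$ plus
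\[
\dim X+1,\qquad |x|,\qquad \dim X-|y|,\qquad\text{or}\qquad |x|-|y|-1,
\]
according as neither end, the first, the last, or both are critical.

\begin{prop}\label{prop:strings}
For each Morse--Smale pair on $X$, the following hold for $J$ in a residual set.
\begin{enumerate}
\item Every string which is minimal, or has $\mu=2$, is regular.
\item If $X=L$, no sphere with $\mu=2$ meets $\Crit f$. Moreover, the critical points are regular values of the evaluation map on the space of disks with $\mu=2$ and one boundary marked point.
\end{enumerate}
\end{prop}

Such a datum is called \emph{regular}. The proof is in \S\ref{ss:pfstrings}.

\subsection{Vertices and configurations}
A \emph{vertex} $V$ is a Riemann surface $S$, a disk or a sphere, with finitely many marked points and an equation
\begin{equation}\label{eq:CR}
(du-X_K(u))^{0,1}=0,\qquad u:(S,\partial S)\to(M,L).
\end{equation}
The $(0,1)$-part refers to a family $(J_z)_{z\in S}$ of almost complex structures. The $1$-form $K$ on $S$ takes values in $C^\infty(M)$ and vanishes on $T\partial S$, and $X_K$ is its Hamiltonian vector field. At most one marked point is an \emph{output}; the others are \emph{inputs}. Each marked point carries a regular datum $(f,\rho,J)$, on $L$ for a boundary point and on $M$ for an interior point. Near that point $K=0$ and $J_z=J$. Solutions are parametrized maps, so no stability condition is needed.

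For point v we also allow a boundary marked point to carry a regular Floer datum. It is then a puncture with a strip-like end, on which \eqref{eq:CR} is Floer's equation and $u$ converges to a contractible chord. We fix a capping of each such chord, so that $u$ has a Maslov index.

\begin{dfn}
A \emph{configuration} is one of the following.
\begin{itemize}
\item[(A)] A non-constant string in $L$ with critical ends $x,y$.
\item[(B)] A solution $u$ on a vertex $V$, with a string from a critical point $x_i$ to $u(w_i)$ for each input $w_i$, and a string from $u(w)$ to a critical point $y$ for the output $w$. At a puncture there is no string, and $x_i$ or $y$ is the limiting chord.
\item[(C)] The same on some $V_\lambda$, where $(V_\lambda)_{\lambda\in[0,1]}$ is a path of vertices which is constant near the marked points.
\item[(D)] Solutions on two vertices $V,V'$, a \emph{connecting string} from the output of $V$ to an input of $V'$ with the same datum, and strings as in (B) at the other marked points. We require the connected sum $V\#V'$ at these two points to be a disk or a sphere.
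\end{itemize}
\end{dfn}

Let $\mu$ be the total Maslov index. The \emph{virtual dimension} is $\delta=|x|-|y|-1+\mu$ in case (A). In case (B) it is
\begin{equation}\label{eq:dim}
\delta=n\chi(S)+\mu-\sum_i(\dim X_i-|x_i|)-|y|,
\end{equation}
where $X_i$ is $L$ or $M$, and $|y|=0$ if there is no output. Chords are graded so that \eqref{eq:dim} holds with $X_i=L$ and with the punctures filled in. This fixes the shift in point v. In cases (C) and (D), $\delta$ exceeds by one the value of \eqref{eq:dim} for $V_\lambda$ and for $V\#V'$, respectively.

\begin{lem}\label{lem:vertex}
For generic $K$, a configuration whose strings are regular is itself regular. If it has $j$ vanishing lengths and $s$ spherical pearls, the nearby configurations of the same type form a manifold of dimension $\delta-j-s$. It suffices to vary $K$ in a small open subset of each vertex, and a path may keep its generic endpoints.
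\end{lem}

\begin{proof}
Varying $K$ over an open set $O$ changes the left side of \eqref{eq:CR} by an arbitrary $(0,1)$-form supported in $O$. Restrict the universal linearized operator to sections vanishing at the marked points. An element of its cokernel solves the adjoint equation away from these points and vanishes on $O$. By unique continuation it is zero. So evaluation at the marked points is a submersion on the universal space of solutions. The regular strings form countably many manifolds which do not depend on $K$. By the Sard--Smale theorem, evaluation is generically transverse to all products of their endpoint maps.
\end{proof}

Different strings may share a datum, and even pearls. From now on all vertices, paths and pairs of vertices are generic.

\subsection{Reduction to simple disks}
A curve $v$ is \emph{simple} if the points $z$ with $dv(z)\neq0$ and $v^{-1}(v(z))=\{z\}$ are dense. Finitely many curves are \emph{absolutely distinct} if none has its image in the union of the images of the others.

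\begin{thm}[Lazzarini \cite{La}]\label{thm:laz}
A non-constant $J$-holomorphic disk $u$ with boundary on $L$ has finite fibers. There are finitely many simple disks $v_i$ with boundary on $L$, and integers $m_i\geq1$, such that $u(D)=\bigcup v_i(D)$ and $[u]=\sum m_i[v_i]$. If $\sum m_i=1$, then $u$ is simple.
\end{thm}

We use the standard \emph{general position} statement \cite[\S\S3.4, 6.3]{MS}. For $J$ in a residual set, tuples of simple, absolutely distinct curves, each with distinct marked points, form manifolds of the expected dimension. Moreover, evaluation at the marked points is transverse to any countable family of smooth maps given in advance. The proof is that of Lemma~\ref{lem:vertex}, with $J$ varied near an injective point lying on only one of the curves.

\begin{lem}\label{lem:cover}
Let $n\geq2$ and let $J$ be generic. Suppose that the image of a non-constant disk $u$ lies in the union of the images of simple disks $w_1,\dots,w_m$. Then $u(\partial D)\subset w_i(\partial D)$ for some $i$.
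\end{lem}

The proof is deferred to \S\ref{ss:pfcover}.

\subsection{Proof of Proposition~\ref{prop:strings}}\label{ss:pfstrings}
By general position, a string whose pearls are simple and absolutely distinct is regular. Curves with $\mu=2$ are simple, and spheres with $\mu=2$ sweep out a set of dimension at most $2n-2$. This gives (2) and the case $\mu=2$ of (1).

Strings can be shortened as follows. Suppose that $i\leq i'$ and that $u_i(-1)$ and $u_{i'}(1)$ lie on the boundary of a disk $w$, or on a sphere $w$ if $X=M$. If these two points differ, replace $u_i,\dots,u_{i'}$ by a reparametrization of $w$. If they coincide, delete $u_i,\dots,u_{i'}$ and join the two adjacent flow segments. The ends of the string do not change.

Now take a minimal string, with $X=L$ and $n\geq2$. Suppose that a pearl $u_i$ is not simple. By Theorem~\ref{thm:laz} and Lemma~\ref{lem:cover}, its boundary lies on the boundary of a disk of smaller Maslov index. Shortening contradicts minimality. Suppose next that the pearls are not absolutely distinct. By Lemma~\ref{lem:cover}, $u_i(\partial D)\subset u_{i'}(\partial D)$ for some $i\neq i'$. Shortening with $w=u_{i'}$ again contradicts minimality. So the string is regular.

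For $X=M$ the same argument applies. A non-simple sphere covers a simple one, and simple spheres with different images are absolutely distinct \cite[\S2.5]{MS}.

Finally let $X=L$ and $n=1$. Consider the linearized operator of a pearl on the sections vanishing at $\pm1$. This is a Cauchy--Riemann problem of rank one and Maslov index $\mu-2\geq0$, so it is onto \cite[Theorem C.1.10]{MS}. Hence evaluation at $\pm1$ is a submersion, and every string is regular. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}\label{ss:pfcover}
Call a $\sigma$-compact set $E\subset M$ \emph{thin} if $g(E)$ has measure zero for every smooth $g:M\to\R$. Finite unions of thin sets are thin, and thin sets are totally disconnected. We claim that for generic $J$:
\begin{itemize}
\item[(a)] $v(\Int D)\cap L$ is thin for every simple disk $v$;
\item[(b)] $v(D)\cap w(D)$ is thin for every absolutely distinct pair of simple disks.
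\end{itemize}

For (a), consider the tuples $(v,z_1,\dots,z_k)$, where $v$ is simple of Maslov index $\mu$ and the $z_i$ are distinct interior points with $v(z_i)\in L$. They form a manifold of dimension $n+\mu+k(2-n)\leq n+\mu$. Take $k>n+\mu$. The smooth map $(g(v(z_i)))_{i\leq k}$ from this manifold to $\R^k$ has an image of measure zero. For a given $v$ and $E=v(\Int D)\cap L$, this image contains every point of $g(E)^k$ with distinct coordinates. So $g(E)$ has measure zero.

For (b), argue in the same way with $k$ pairs of points satisfying $v(z_i)=w(z_i')$. An interior pair changes the dimension by $4-2n\leq0$, and a boundary pair by $2-n\leq0$. So $v(\Int D)\cap w(\Int D)$ and $v(\partial D)\cap w(\partial D)$ are thin. The remaining intersections are covered by (a).

To prove the lemma, discard disks until no $w_i(D)$ is contained in another. By (b), the compact set $E=\bigcup_{i\neq i'}w_i(D)\cap w_{i'}(D)$ is thin. Since $u$ has finite fibers, $u^{-1}(E)$ is compact and totally disconnected. Its complement in $\Int D$ is therefore connected and dense \cite[Theorem IV.4]{HW}. This complement is partitioned by the closed sets $u^{-1}(w_i(D))$. Hence $u(D)\subset w_i(D)$ for some $i$.

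The set $\partial D\setminus u^{-1}(w_i(\partial D))$ is open in $\partial D$, and $u$ maps it into the thin set $w_i(\Int D)\cap L$. It is thus totally disconnected, and so it is empty. \qed

\section{Gluing}\label{sec:gl}

\subsection{Main statement}
Let $S=S_-\sqcup S_+$, where each $S_\pm$ is a disk or a sphere, possibly with Floer ends. Let $z_\pm\in S_\pm$ be two boundary points or two interior points. Choose holomorphic coordinates centered at $z_\pm$ which identify neighborhoods $B^\pm$ with the upper unit half-disk, or with the unit disk. For $0<r<\frac12$ put
\[
B=B^-\sqcup B^+,\qquad B_r=\{z\in B:|z|<r\},\qquad \Omega_r=S\setminus B_r.
\]
For $z\in B^\pm\cap\Omega_r$ let $\iota(z)=-r^2/z\in B^\mp$. Identifying $z$ with $\iota(z)$ along the \emph{seam} $|z|=r$ turns $\Omega_r$ into a Riemann surface $S_r$.

Consider equation \eqref{eq:CR} on $S$, with $K=0$ and $J_z=J$ on $B$. On a compact subset of $S\setminus B$ the data, including the complex structure, may depend smoothly on a point $q$ of a manifold $W$. Add finitely many constraints $u(w_i)=e_i(q)$, where $w_i\in S\setminus B$ and $e_i$ is a smooth map from $W$ to $L$ or $M$. This problem for $(u,q)$ makes sense on $S_r$. The \emph{nodal problem} is the problem on $S$ with the extra condition $u(z_-)=u(z_+)$.

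\begin{thm}\label{thm:glue}
Let $(u,q_0)$ be a solution of the nodal problem at which the linearization is bijective. There is $\varepsilon>0$ such that, for all small $r$, the problem on $S_r$ has exactly one solution $(U_r,q_r)$ with
\[
\sup_{\Omega_r}\dist(U_r,u)+\dist(q_r,q_0)<\varepsilon .
\]
This solution depends continuously on $r$, and the left side tends to $0$ with $r$.
\end{thm}

The proof occupies \S\ref{ss:setting}--\S\ref{ss:pfglue}.

\subsection{Gluing a pearl}

\begin{cor}\label{cor:glue}
Let $c$ be a regular configuration with $\delta=1$ and no spherical pearls. Suppose that exactly one length vanishes, and that it is adjacent to a pearl. Then there is a path $c_r$ of configurations, with one pearl fewer and all lengths positive, which converges to $c$ as $r\to0$. Every sequence of such configurations converging to $c$ eventually has the form $c_{r_\nu}$ with $r_\nu\to0$.
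\end{cor}

\begin{proof}
Let $S_\pm$ be the domains of the two curves which touch. For each of them that is a pearl, choose a representative with $du(0)\neq0$ and a hypersurface $Z\subset M$ transverse to $u|_{(-1,1)}$ at $0$. Remove the reparametrizations by imposing $u(0)\in Z$.

Let $W$ be the space of all the remaining unknowns, subject to the conditions that do not involve these two curves. These conditions are a subsystem of a regular system, so $W$ is a manifold near $c$. The other conditions have the form $u(w_i)=e_i(q)$. The resulting nodal problem is regular and has index $\delta-1=0$, so Theorem~\ref{thm:glue} applies.

Say $S_+$ is a pearl. Use a M\"obius coordinate on it in which the node is $0$ and the other marked point is $\infty$. Then $z\mapsto-r^2/z$ identifies $S_r$ with $S_-$, and takes that marked point to $z_-$. So $(U_r,q_r)$ is a configuration $c_r$ with one pearl fewer.

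Conversely, take a sequence converging to $c$. By transversality to $Z$, the reparametrizations in the definition of Gromov convergence can be adjusted to satisfy the conditions $u(0)\in Z$. The sequence then consists of solutions on surfaces $S_{r_\nu}$ with $r_\nu\to0$. Since the necks shrink to the node, it converges uniformly on $\Omega_{r_\nu}$. Now apply the uniqueness in Theorem~\ref{thm:glue}.
\end{proof}

\subsection{Analytic setting}\label{ss:setting}
Choose a chart $\C^n$ of $M$ centered at $u(z_\pm)$ with $J(0)=i$, in which $L$ is $\R^n$ or is empty. After rescaling the coordinates on $B$, which only rescales $r$, we may assume that $u(B)$ lies in this chart. Choose a connection on $TM$ which is trivial near $u(B)$ in the chart and makes $L$ totally geodesic.

Write maps near $u$ as $\exp_u\zeta$. We regard $q-q_0$, in a chart of $W$, as an extra component of $\zeta$, and the constraints as extra components of the equation. After an identification of the target bundles, the problem reads $P(\zeta)=0$ with
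\[
P(\zeta)=A(z,\zeta)\nabla\zeta+b(z,\zeta),\qquad P(0)=0,
\]
where $A$ and $b$ are smooth with bounded derivatives. On $B$ we have
\[
P(\zeta)=\partial_1(u+\zeta)+J(u+\zeta)\,\partial_2(u+\zeta).
\]

Let $\mathcal X$ be the Banach space of $W^{1,4}$ sections $\xi$ over $S$ which are tangent to $L$ along $\partial S$ and satisfy $\xi(z_-)=\xi(z_+)$. Denote this common value by $\xi(0)$ and the norm by $\|\xi\|$. Let $\mathcal Y$ be the corresponding $L^4$ space. By hypothesis, $\cL=dP(0):\mathcal X\to\mathcal Y$ is invertible.

Below, $C$ denotes constants independent of $r$. Put $\dbar=\partial_1+i\partial_2$. Since $J(0)=i$,
\begin{equation}\label{eq:lin}
|\cL\eta-\dbar\eta|\leq C(|z||\nabla\eta|+|\eta|)\quad\text{on }B.
\end{equation}
For $\theta=\zeta'-\zeta$, the first order part of $P(\zeta')-P(\zeta)-\cL\theta$ is
\[
(A(\zeta')-A(0))\nabla\theta+(A(\zeta')-A(\zeta))\nabla\zeta .
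\]
So, for $\zeta$ and $\zeta'$ of small sup norm, we have on $\Omega_r$
\begin{equation}\label{eq:quad}
\begin{split}
&\|P(\zeta')-P(\zeta)-\cL\theta\|_4\\
&\qquad\leq C\bigl(\|\zeta\|_\infty+\|\nabla\zeta\|_4+\|\zeta'\|_\infty\bigr)
\bigl(\|\theta\|_\infty+\|\theta\|_{1,4}\bigr).
\end{split}
\end{equation}
Note that the first factor contains no derivative of $\zeta'$.

\subsection{The equation on the nodal surface}
Fix a cutoff function $\beta$ supported in $B$ and equal to $1$ for $|z|\leq\frac12$. For $\xi\in\mathcal X$ define, on $\Omega_r$,
\[
R\xi=\beta\cdot(\xi\circ\iota-\xi(0)),\qquad G\xi=\xi+R\xi+Ru,
\]
where $Ru=\beta\cdot u\circ\iota$. On the seam, the value
\[
(u+G\xi)(z)=(u+\xi)(z)+(u+\xi)(\iota z)-\xi(0)
\]
is symmetric in $z$ and $\iota z$. Hence $\exp_u G\xi$ is a $W^{1,4}$ map on $S_r$ with boundary on $L$.

Morrey's inequality, and the change of variables $z\mapsto\iota z$ with $|\iota'|=r^2/|z|^2$, give on $B\cap\Omega_r$
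\begin{equation}\label{eq:inv}
|\xi\circ\iota-\xi(0)|\leq Cr^{1/2}\|\xi\|,\qquad
\bigl\||z|\,\nabla(\xi\circ\iota)\bigr\|_4\leq r\,\|\nabla\xi\|_{L^4(B_r)} .
\end{equation}
Since $|z|\geq r$ and $u$ is smooth, it follows that
\begin{equation}\label{eq:R}
\|R\xi\|_\infty+\|R\xi\|_{1,4}\leq C\|\xi\|,\qquad
\|Ru\|_\infty+\|Ru\|_{1,4}\leq Cr^{1/2}.
\end{equation}

Whenever $\|G\xi\|_\infty$ is small, define $F_r(\xi)\in\mathcal Y$ by
\[
F_r(\xi)=
\begin{cases}
P(G\xi)-\beta\,\dbar(\xi\circ\iota)&\text{on }\Omega_r,\\
\dbar\xi&\text{on }B_r .
\end{cases}
\]
If $\xi$ is holomorphic on $B_r$, the subtracted term vanishes. Therefore $F_r(\xi)=0$ if and only if $\xi$ is holomorphic on $B_r$ and $\exp_uG\xi$ solves the problem on $S_r$.

\begin{lem}\label{lem:est}
We have $\|F_r(0)\|_4\leq Cr^{1/2}$ and
\[
\|F_r(\xi')-F_r(\xi)-\cL(\xi'-\xi)\|_4
\leq C\bigl(r^{1/2}+\|\xi\|+\|G\xi'\|_\infty\bigr)\|\xi'-\xi\|.
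\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:R}, since $G0=Ru$. Put $\eta=\xi'-\xi$. On $B_r$ the expression to be estimated is $(\dbar-\cL)\eta$. By \eqref{eq:lin} its norm is at most $Cr^{1/2}\|\eta\|$. On $\Omega_r$ it is
\[
\bigl[P(G\xi')-P(G\xi)-\cL(\eta+R\eta)\bigr]
+\bigl[\cL R\eta-\beta\,\dbar(\eta\circ\iota)\bigr].
\]
The first bracket satisfies the required bound by \eqref{eq:quad} and \eqref{eq:R}. The second is supported in $B$, and by \eqref{eq:lin} it is pointwise at most
\[
C\bigl(|z||\nabla(\eta\circ\iota)|+|\eta\circ\iota-\eta(0)|\bigr).
\]
By \eqref{eq:inv} its norm is at most $Cr^{1/2}\|\eta\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:glue}}\label{ss:pfglue}
\emph{Existence.} By Lemma~\ref{lem:est}, the map $\xi\mapsto\xi-\cL^{-1}F_r(\xi)$ is a $\frac12$-contraction of a fixed small ball in $\mathcal X$ for all small $r$. Its fixed point $\xi_r$ satisfies $\|\xi_r\|\leq Cr^{1/2}$. It is continuous in $r$, because $r\mapsto F_r(\xi)$ is continuous for each $\xi$. Then $\exp_uG\xi_r$ is the required solution, and it is smooth by elliptic regularity.

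\emph{Uniqueness.} Let $\exp_u\zeta'$ be a solution on $S_r$ with $\|\zeta'\|_\infty$ small. We first write $\zeta'=G\xi'$ with $\xi'$ holomorphic on $B_r$.

The section $\eta=\zeta'-Ru$ is smooth on $\Omega_r$ and satisfies $\eta\circ\iota=\eta$ on the seam. Let $\sum_{k\in\Z}a_kz^k$ be its Fourier series on the seam in $B^-$. For a boundary node we first extend $\eta$ to the full circle by $\eta(\bar z)=\overline{\eta(z)}$, so that the $a_k$ are real. Put
\[
\xi'(z)=\sum_{k\geq0}a_kz^k\ \text{ on }B^-\cap B_r,\qquad
\xi'(z)=\sum_{k\leq0}a_k(-r^2/z)^k\ \text{ on }B^+\cap B_r .
\]
The function on the circle is Lipschitz, hence of class $H^1$. So these two holomorphic functions lie in $H^{3/2}\subset W^{1,4}$. Both equal $a_0$ at the node, and $\xi'+\xi'\circ\iota-a_0=\eta$ on the seam.

The section $R\xi'$ depends only on $\xi'|_{B_r}$. We may therefore define $\xi'=\eta-R\xi'$ on $\Omega_r$, and this extension is continuous across the seam. On Floer ends it decays exponentially. Thus $\xi'\in\mathcal X$, $G\xi'=\zeta'$ and $F_r(\xi')=0$. Lemma~\ref{lem:est} gives
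\[
\|\cL(\xi'-\xi_r)\|_4\leq C\bigl(r^{1/2}+\|\zeta'\|_\infty\bigr)\|\xi'-\xi_r\| .
\]
Since $\cL$ is invertible, $\xi'=\xi_r$ when $r$ and $\varepsilon$ are small. \qed

\section{Proof of the main statement.}\label{sec:proof}

\subsection{Compactness and ends.}
Fix one of the cases (A)--(D), the ends and the total Maslov index. Let $\cP$ be the space of those configurations in which all lengths are positive, no pearl is a sphere, and $0<\lambda<1$ in case (C). Its elements are called \emph{rigid} if $\delta=0$.

Monotonicity bounds the energy. So every sequence in $\cP$ has a subsequence converging to a \emph{limit configuration}. In the limit, flow lines and Floer ends may break, lengths may vanish, and curves may bubble. We regard the non-constant components through which a string runs as pearls, and a node on its way as a segment of length zero. This includes the bubbles separating a vertex from one of its marked points. All other non-constant bubbles are called \emph{extra}.

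Cutting at the $b$ breaks gives $b+1$ \emph{pieces}. Each piece is a configuration, a string with critical ends, or a Floer strip, possibly with extra bubbles. The virtual dimensions of the pieces, with the extra bubbles included in $\mu$, add up to $\delta-b$.

\begin{lem}\label{lem:limit}
Let $c$ be a limit configuration with $\delta\leq1$, having $b$ breaks, $j$ vanishing lengths and $s$ spherical pearls. Put $e=1$ if $\lambda\in\{0,1\}$, and $e=0$ otherwise. Suppose that $c$ is not a constant string with one extra bubble of Maslov index $2$. Then $c$ has no extra bubbles, its pieces are regular, and
\[
b+j+s+e\leq\delta .
\]
\end{lem}

\begin{proof}
In each piece, discard the extra bubbles and replace each non-minimal string by a minimal one with the same ends. If anything changes, the Maslov index drops by at least $2$.

By Proposition~\ref{prop:strings} and Lemma~\ref{lem:vertex}, the new piece is regular unless it is a constant trajectory. If it is regular, it lies in a manifold of non-negative dimension. The virtual dimension of the original piece is then at least the drop plus the value of $j+s+e$ for the new piece. If it is constant, the original piece has equal ends and positive Maslov index $\mu$. Its virtual dimension is then $\mu-1\geq1$.

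These virtual dimensions add up to $\delta-b\leq1-b$. So a constant trajectory can arise only if $b=0$ and $c$ is a string with equal ends and $\mu=2$. Such a string is either the excluded one, or has a single pearl and is regular by Proposition~\ref{prop:strings}. In every other case there is no room for a drop of $2$. So nothing was changed, and the inequality follows.
\end{proof}

\begin{prop}\label{prop:ends}
If $\delta=0$, then $\cP$ is finite and regular. If $\delta=1$, the following objects, with the given ends and Maslov index, are finite and even in total number:
\begin{itemize}
\item[(a)] pairs of rigid pieces meeting at a critical point or a chord;
\item[(b)] in case \textup{(C)}, rigid configurations on $V_0$ or $V_1$;
\item[(c)] in case \textup{(D)}, \emph{nodal configurations}. In these the connecting string has no pearls and length zero, and there is no other degeneration.
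\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:limit}, $\cP$ is a regular manifold of dimension $\delta$, and it is compact if $\delta=0$. Let $\delta=1$. Suppose first that we are not in case (A) with $x=y$.

A spherical pearl can appear in a limit only together with a vanishing length. By Lemma~\ref{lem:limit}, each limit outside $\cP$ therefore has $s=0$ and $b+j+e=1$. By the same lemma, the configurations with these properties are isolated and form a compact set, so they are finite in number. We count the ends of $\cP$ converging to each of them.

If $b=1$ there is one end, by (M) or (F). In (M), the disks $A$ and $A'$ are traced by the loose ends of the two pieces when the condition of flowing to or from the break is dropped. If $e=1$ there is one end, since $\lambda$ is a local coordinate.

If $j=1$, the vanishing length is a local coordinate on the configurations with the same pearls. This gives one end. If that length is adjacent to a pearl, Corollary~\ref{cor:glue} gives exactly one more. Otherwise the configuration is nodal, and there is no other end. The claim follows because a $1$-manifold with finitely many ends has an even number of them.

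There remains case (A) with $x=y$, so that $\mu=2$. Then $\cP$ consists of the triples $(u,z,z')$, modulo reparametrization, where $u$ is a disk, $z\neq z'$ are boundary points, $u(z)\in W^u(x)$ and $u(z')\in W^s(x)$. Enlarge $\cP$ by allowing $z=z'$, which forces $u(z)=x$. At such a point the image of the differential of $(u(z),u(z'))$ contains the diagonal of $T_xL\times T_xL$, by Proposition~\ref{prop:strings}(2). The diagonal is transverse to $W^u(x)\times W^s(x)$. So the enlarged space is still a $1$-manifold without boundary. No sphere with $\mu=2$ passes through $x$, so the added points account for all the limits excluded in Lemma~\ref{lem:limit}. The remaining ends are of type (a), as before.
\end{proof}

\subsection{The pearl complex.}
For a regular datum on $L$ put
\begin{equation}\label{eq:d}
dx=\sum\#\cP\cdot y\,t^{\mu/N},
\end{equation}
where the sum is over the spaces $\cP$ of rigid strings from $x$ to $y$. This is the differential of \cite{BC1}. (Segments resting at a critical point are excluded there. They cannot occur in a rigid string, because their length could be varied.) Case (A) of Proposition~\ref{prop:ends} says that $d$ is well defined and that $d^2=0$.

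To a datum on $M$ we attach its Morse complex tensored with $\La^+$. To a Floer datum we attach its Floer complex over $\La$.

\subsection{Operations.}
For a vertex $V$ put
\[
\Phi_V(x_1\otimes\dots\otimes x_k)=\sum\#\cP\cdot y\,t^{\mu/N},
\]
where the sum is over the spaces of rigid configurations on $V$. If there is no output, $y$ is omitted. By \eqref{eq:dim}, $\Phi_V$ has degree $n\chi(S)-\sum\dim X_i$. In general it is defined over $\La$.

Call $V$ \emph{small} if it has no punctures and
\[
\kappa(K):=\int_S\Bigl(\sup_M|dK|+\sup_M|\{K,K\}|\Bigr)<\tau N .
\]
Here $d$ is taken along $S$, so that the integrand bounds the curvature of $K$. The energy identity \cite[\S8.1]{MS} gives $\omega(u)\geq-\kappa(K)$ for every solution $u$. Hence $\mu(u)\geq0$ on a small vertex, and $\Phi_V$ is defined over $\La^+$.

Two vertices have the same \emph{shape} if an orientation-preserving diffeomorphism matches their labeled marked points and the data these carry.

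\begin{prop}\label{prop:tft}
\begin{enumerate}
\item $\Phi_V$ is a chain map.
\item Its chain homotopy class depends only on the shape of $V$.
\item Inserting $\Phi_V$ into an input of $\Phi_{V'}$ gives a map homotopic to $\Phi_{V\#V'}$.
\end{enumerate}
For small vertices these statements hold over $\La^+$.
\end{prop}

\begin{proof}
Statement (1) is case (B) of Proposition~\ref{prop:ends}.

For (2), isotope the diffeomorphism so that it matches the coordinates near the marked points. The complex structures, the families $J_z$ and the forms $K$ can then be joined by a path. If both vertices are small, the path can be chosen small, by passing through $K=0$. Let $h$ count the rigid configurations of a generic such path. Case (C) of Proposition~\ref{prop:ends} gives $\Phi_{V_0}+\Phi_{V_1}=dh+hd$.

For (3), suppose first that the two points to be joined are not punctures. Case (D) of Proposition~\ref{prop:ends} shows that the composition is homotopic to the count $\Phi_0$ of nodal configurations. Let $V_r$ be the vertex obtained from $V$ and $V'$ on the surface $S_r$. By (2) and Lemma~\ref{lem:vertex}, we may assume that all the $V_{1/m}$, for large integers $m$, are generic.

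For small $r$, Theorem~\ref{thm:glue} gives exactly one rigid configuration on $V_r$ near each nodal one. Here $W$ parametrizes the strings. Conversely, rigid configurations on $V_r$ with $r\to0$ subconverge to a limit configuration of kind (D) with $\delta=1$. All the lengths of its connecting string vanish, so by Lemma~\ref{lem:limit} it is a nodal configuration. Hence $\Phi_0=\Phi_{V_{1/m}}$ for large $m$. In the small case we may assume $\kappa<\tau N/2$ for $V$ and $V'$, so that $V_r$ is small.

If the two points are punctures, join the ends by a long strip. As its length tends to infinity, the count in Lemma~\ref{lem:limit} shows that rigid configurations subconverge to pairs of rigid configurations on $V$ and $V'$. Now (F) gives (3).
\end{proof}

In two situations the operations are already known.

\emph{Disks modulo $t$.} Let $S$ be a disk and let $K$ be close to $0$. Solutions with $\mu=0$ have small energy, so they are close to the constant maps into $L$. These are regular solutions for $K=0$. The solutions with $\mu=0$ thus form a copy of $L$, on which each evaluation map is close to the identity of $L$ or to the inclusion $L\subset M$. Modulo $t$ there are no pearls. So the reduction of $\Phi_V$ counts intersections of slightly displaced stable and unstable manifolds. This is the Morse model of the corresponding classical operation. By Proposition~\ref{prop:tft}(2), the same holds up to homotopy for all small disks.

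\emph{Spheres.} If $S$ is a sphere, evaluation on the solutions of \eqref{eq:CR} is the pseudocycle defining the Gromov--Witten invariants with fixed marked points \cite[Chapters 7, 8]{MS}. Morse cycles are pseudocycles as well \cite{Sc}. So the sphere with two inputs and an output induces the quantum product. With one or two marked points there are no quantum corrections. A lone output gives $[M]$, an input and an output give the identity, and two inputs give the intersection pairing.

\subsection{Invariance.}
Until \S\ref{ss:floer} all vertices are small. Let $c_{\cD'\cD}$ be the map in homology given by the disk with a boundary input carrying $\cD$ and a boundary output carrying $\cD'$. By Proposition~\ref{prop:tft},
\[
c_{\cD''\cD'}\circ c_{\cD'\cD}=c_{\cD''\cD}.
\]
Modulo $t$, the underlying chain map induces the identity of $H_*(L)$. So its cone is acyclic modulo $t$, and $t$ acts surjectively on the homology of the cone. That homology is bounded above in degree, and $t$ lowers degree. It therefore vanishes, and $c_{\cD'\cD}$ is an isomorphism. In particular $c_{\cD\cD}$ is an invertible idempotent, hence the identity.

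Thus $Q^+H(L)$ is well defined up to canonical isomorphism. Attaching such a disk to a vertex changes only the datum at one marked point. So every shape defines a canonical operation on $Q^+H(L)$ and $Q^+H(M)$.

\subsection{Product, module structure and inclusion.}
We denote the shape of a disk by (inputs; output). The letter $L$ stands for a boundary point and $M$ for an interior point, and boundary points are listed in cyclic order. Define:
\[
\begin{array}{llr}
\text{operation}&\text{shape}&\text{degree}\\ \hline
\text{augmentation }\epsilon_L&(L;\emptyset)&0\\
\text{unit }\mathbf 1_L&(\emptyset;L)&n\\
\text{product }\alpha*\beta&(L,L;L)&-n\\
\text{action }a*\alpha&(M,L;L)&-2n\\
\text{inclusion }i_L&(L;M)&0
\end{array}
\]
In each line of the next table, all the expressions are compositions of the shape shown on the right. They are equal by Proposition~\ref{prop:tft}.
\[
\begin{array}{ll}
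(\alpha*\beta)*\gamma=\alpha*(\beta*\gamma)&(L,L,L;L)\\
\mathbf 1_L*\alpha=\alpha*\mathbf 1_L=[M]*\alpha=\alpha&(L;L)\\
(a*a')*\alpha=a*(a'*\alpha)&(M,M,L;L)\\
a*(\alpha*\beta)=(a*\alpha)*\beta=\alpha*(a*\beta)\qquad&(M,L,L;L)\\
i_L(a*\alpha)=a*i_L(\alpha)&(M,L;M)\\
\langle a^*,i_L(\alpha)\rangle=\epsilon_L(a*\alpha)&(M,L;\emptyset)
\end{array}
\]
Modulo $t$, the map $i_L$ is the classical inclusion. For closed $M$ the intersection pairing is non-degenerate, so the last line determines $i_L$. This proves i, ii and iii, apart from the example of non-commutativity given in \S\ref{sec:ex}.

\subsection{Spectral sequences.}
The differential and all the chain maps and homotopies above are $\La^+$-multilinear, so they preserve the degree filtration. The operations therefore act on every page of the spectral sequence, commute with its differentials, and converge to the operations in homology. From the page $E^1=H_*(L)\otimes\La^+$ on, they are canonical and satisfy the identities above. On $E^1$ they are the classical operations. This proves iv.

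\subsection{Comparison with Floer homology.}\label{ss:floer}
Tensoring with $\La$ gives i--iv for $QH(L)$. The map $Q^+H(L)\to QH(L)$ commutes with the $c_{\cD'\cD}$, so it is canonical.

Let $\Psi:QH(L)\to HF(L)$ be induced by the disk with one boundary input and one output puncture. Let $\Psi'$ be induced by the disk with one input puncture and one boundary output. By Proposition~\ref{prop:tft} over $\La$, the map $\Psi'\Psi$ equals $c_{\cD\cD}$, which is the identity. Likewise $\Psi\Psi'$ is induced by the strip with the translation-invariant Floer equation. The rigid solutions of that equation are the constant strips, so $\Psi\Psi'$ is the identity.

By the same proposition, $\Psi$ is independent of choices and commutes with the maps $c_{\cD'\cD}$ and with Floer's continuation maps. This proves v. \qed

\begin{rem}\label{rem:zero}
Suppose that, for $K=0$, all limit configurations with $\delta=0$ and given ends are regular elements of $\cP$. By compactness and the implicit function theorem, their number does not change for $K$ close to $0$. So the operations can be computed from unperturbed disks, as in \cite{BC1}, whenever the unperturbed spaces have this property.
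\end{rem}

\section{An example.}\label{sec:ex}

We check that the product can be non-commutative. The computation is due to Cho \cite{Cho2}; see also \cite[\S6]{BC1}.

Let $L\subset\C P^2$ be the Clifford torus, for which $N=2$. For the standard complex structure the disks with $\mu=2$ are regular, and exactly three of them pass, transversally, through each point of $L$. Their boundaries $\gamma_1,\gamma_2,\gamma_3$ have classes $(1,0)$, $(0,1)$ and $(-1,-1)$ \cite{Cho1}. The same then holds for a nearby generic $J$.

Take perfect Morse functions $f_0,f_1,f_2$ in general position, and let $w$ be the maximum of $f_0$. Since $\sum[\gamma_i]=0$, every critical point of index $1$ is a cycle. These points span the chains of degree $1$, so $wt$ is not a boundary. Choose $x_1\in\Crit f_1$ and $x_2\in\Crit f_2$ with unstable circles $C_1$ and $C_2$ of classes $(1,0)$ and $(0,1)$.

The products of $x_1$ and $x_2$ involve at most one non-constant disk, and it has $\mu=2$. By general position, Remark~\ref{rem:zero} applies and we may take $K=0$. Configurations with a constant vertex contribute equally to $x_1*x_2$ and $x_2*x_1$. The others are disks through $w$, $C_1$ and $C_2$, and the two products count the two cyclic orders. Hence
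\[
x_1*x_2+x_2*x_1=\sum_{i=1}^3(\gamma_i\cdot C_1)(\gamma_i\cdot C_2)\,wt=wt\neq0 .
\]

\end{document}
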